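\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\intr}{int}

\title{The category of countable well-filtered dcpo's\\ is not $\Gamma$-faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miao, Hou, Jia and Li constructed two non-isomorphic uncountable well-filtered dcpo's with isomorphic lattices of Scott closed sets. We show that both dcpo's can be countable, with one a sober frame and the other a meet-subsemilattice of it. More generally, for each infinite cardinal $\kappa$, a single frame of cardinality $\kappa$ shares its Scott closed set lattice with $2^\kappa$ pairwise non-isomorphic well-filtered meet-continuous semilattices of cardinality $\kappa$. This is the largest possible number.

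We then determine exactly what the Scott closed set lattice of a well-filtered dcpo says about its space of maximal points. Two nonempty well-filtered $T_1$ spaces are the maximal point spaces of well-filtered dcpo's with isomorphic Scott closed set lattices if and only if their regular open algebras are isomorphic. On the positive side, the dcpo's whose Scott spaces are strong $d$-spaces form a $\Gamma$-faithful category, and hence so do the strongly well-filtered dcpo's.

\emph{Keywords}: Ho-Zhao problem, $\Gamma$-faithfulness, well-filtered dcpo's, countable frames, dcpo models.
\end{abstract}

\section{Introduction}

The order of a dcpo $P$ can be read off from its Scott space as the specialization order. If we forget the points and keep only the lattice $\Gamma P$ of Scott closed sets, recovering $P$ is a real problem. Ho and Zhao~\cite{HZ} call a class of dcpo's \emph{$\Gamma$-faithful} if $\Gamma P\cong\Gamma Q$ implies $P\cong Q$ for all $P,Q$ in the class, and they proved that bounded-complete dcpo's form such a class. Ho, Goubault-Larrecq, Jung and Xi~\cite{HGJX} showed, by means of a countable dcpo $\mathcal H$, that the class of all dcpo's does not. They also proved $\Gamma$-faithfulness for dominated dcpo's, which include the sober ones and the coherent well-filtered ones. Well-filteredness alone is not enough: Miao, Hou, Jia and Li~\cite{MHJL} built a non-sober well-filtered dcpo $\mathcal Z$ of cardinality $\aleph_1$ and a sober dcpo $\hat{\mathcal Z}$ with $\Gamma\mathcal Z\cong\Gamma\hat{\mathcal Z}$.

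There has been further progress since. He, Lyu, Chen and Kou~\cite{HLCK} found a maximal $\Gamma$-faithful category. Chen and He~\cite{CH} characterized the dcpo's that are determined by their Scott closed set lattices among all dcpo's; see also~\cite{HHLSXZ}. Chen and He also gave a countable sober frame $F$ and a countable dcpo $P\not\cong F$ with $\Gamma P\cong\Gamma F$, a result that makes no assertion about well-filteredness of $P$. Countable well-filtered dcpo's that are not sober are known~\cite{MXLZ,XJ}, but non-sobriety does not by itself obstruct $\Gamma$-faithfulness, as complete lattices show. This leaves the following question.
\begin{center}
\emph{How small and how regular can a well-filtered counterexample be,\\ and what does $\Gamma P$ still tell us about a well-filtered dcpo $P$?}
\end{center}

Our first main result, Theorem~\ref{main1}, strengthens both the theorem of~\cite{MHJL} and the frame example of~\cite{CH}. For each infinite cardinal $\kappa$ we construct a sober frame $L$ of cardinality $\kappa$. To each graph on $\kappa$ we attach a non-sober well-filtered sub-dcpo of $L$ that is closed under binary meets and has the same Scott closed set lattice as $L$. Two of these dcpo's are isomorphic only when the graphs are. For $\kappa=\aleph_0$ this gives continuum many countable well-filtered meet-continuous semilattices with one Scott closed set lattice. The mechanism behind $\mathcal H$ and $\mathcal Z$ cannot give a countable well-filtered example (Remark~\ref{twosteps}), so we use a different one.

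Our second main result, Theorem~\ref{main2}, concerns the space $\Max P$ of maximal points. Zhao and Xi proved that every $T_1$ space is of this form, with $P$ well-filtered if the space is~\cite{ZX,XZ}. It is easy to see that $\Gamma P$ determines the regular open algebra of $\Max P$. We prove that it determines nothing more, even for well-filtered $P$. The pair $\mathcal Z,\hat{\mathcal Z}$ is an instance in which this algebra has two elements. As another instance, the rationals, the Cantor set and all the spaces $\mathbb R^n$, $n\geq1$, are the maximal point spaces of well-filtered dcpo's with one Scott closed set lattice.

Before the constructions, we show in Section~3 that dcpo's whose Scott spaces are strong $d$-spaces form a $\Gamma$-faithful category. This extends the positive results on coherent well-filtered dcpo's in~\cite{HGJX} and on $\Omega^*$-compact dcpo's in~\cite{MHJL}. It also shows that our examples cannot be made strongly well-filtered.

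Several ingredients have predecessors. Lattices of finitely supported functions, and the method of passing to a dense sub-dcpo to which directed sets can be lifted, occur in~\cite{CH}. Indexing by finite words goes back to~\cite{HGJX}, and the double limit in Lemma~\ref{dense} follows the pattern of Arens's space. The representation of points by filters of open sets in Section~5 follows Zhao~\cite{Zhao}.

\section{Preliminaries}

Our terminology follows~\cite{GHK,GL}. We put $\N=\{0,1,2,\dots\}$. Directed sets, filtered families and irreducible sets are nonempty. The Scott space of a dcpo $P$ is $\Sigma P$, and $\cl_P$, or just $\cl$, denotes closure. Topological properties of $P$ are those of $\Sigma P$, and order notions in a $T_0$ space refer to its specialization order. A \emph{sub-dcpo} is a subset closed under directed suprema. A dcpo $P$ is a \emph{dcpo model} of a space $X$ if the subspace $\Max P$ of $\Sigma P$ is homeomorphic to $X$. We write $\RO(X)$ for the Boolean algebra of regular open subsets of $X$.

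A $T_0$ space is \emph{sober} if each irreducible closed set is the closure of a point. It is \emph{well-filtered} if each open set that contains the intersection of a filtered family of compact saturated sets contains a member of the family. Sober spaces are well-filtered. A dcpo is \emph{meet-continuous} if $x\leq\sup E$, with $E$ directed, implies $x\in\cl(\da x\cap\da E)$. In the presence of binary meets, this says that they distribute over directed suprema.

We use the following standard facts~\cite{GHK,GL}. Retracts and products of sober spaces are sober. An algebraic dcpo $R$ is sober, and $\Sigma(P\times R)=\Sigma P\times\Sigma R$ for every dcpo $P$. A dcpo $P$ is meet-continuous if and only if $\Gamma P$ is a frame~\cite{KLL}.

We write $P_\bot$ for $P$ with a new least element. The proper open subsets and the proper compact saturated subsets of $P_\bot$ are the open subsets and the compact saturated subsets of $P$. It follows that $\Gamma(P_\bot)\cong(\Gamma P)_\bot$, and that $P_\bot$ is sober, or well-filtered, exactly when $P$ is.

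The first lemma is a slight variant of a criterion of Chen and He~\cite[Section~3]{CH}.

\begin{lemma}\label{restrict}
Let $D$ be a sub-dcpo of a dcpo $Q$ such that
\begin{enumerate}
\item[(a)] $q\in\cl_Q(D\cap\da q)$ for all $q\in Q$;
\item[(b)] if $E\subseteq Q$ is directed, $p\in D$ and $p\leq\sup E$, then $p\in\cl_D(D\cap\da E)$, the closure being taken in $\Sigma D$.
\end{enumerate}
Then $F\mapsto F\cap D$ is an isomorphism $\Gamma Q\to\Gamma D$. In particular, $\Sigma D$ is a subspace of $\Sigma Q$.
\end{lemma}
\begin{proof}
The map is well defined because $D$ is a sub-dcpo. By (a), $F=\cl_Q(F\cap D)$ for every $F\in\Gamma Q$, so it is an order embedding. Given $A\in\Gamma D$, let $F=\{q\in Q: D\cap\da q\subseteq A\}$. This is a lower set with $F\cap D=A$. If $E\subseteq F$ is directed, then $D\cap\da E\subseteq A$, so (b) gives $D\cap\da\sup E\subseteq A$. Hence $F\in\Gamma Q$.
\end{proof}

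\begin{definition}
Let $q$ be a point of a $T_0$ space. A filtered family $\mathcal L$ of nonempty compact sets \emph{converges to $q$ from below} if all its members are contained in $\da q$ and every open neighbourhood of $q$ contains one of them.
\end{definition}

In this situation $q$ lies in the closure of each member of $\mathcal L$. Continuous maps preserve convergence from below. The next lemma restates the characterization of well-filteredness by $KF$-sets~\cite{SXXZ}.

\begin{lemma}\label{wf}
A subspace $D$ of a sober space $Y$ is well-filtered if and only if it contains every point of $Y$ to which some filtered family of nonempty compact subsets of $D$ converges from below.
\end{lemma}
\begin{proof}
Let $D$ be well-filtered, and let such a family $\mathcal L$ converge to $q$ from below. The compact saturated subsets $D\cap\ua K$ of $D$, for $K\in\mathcal L$, all meet the closed set $D\cap\da q$. So some $x\in D\cap\da q$ belongs to all of them. Then $x$ lies in every open neighbourhood of $q$, whence $q=x\in D$.

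Conversely, assume the condition. Let $\mathcal K$ be a filtered family of compact saturated subsets of $D$, and let $U$ be an open subset of $D$ containing no member of $\mathcal K$. By compactness and Zorn's lemma, there is a minimal closed subset $A$ of $D$ that is disjoint from $U$ and meets every $K\in\mathcal K$. By minimality, each open subset of $Y$ that meets $A$ contains some $K\cap A$. The sets $K\cap A$ are nonempty, compact and filtered. It follows that $A$ is irreducible, say $\cl_Y A=\da q$, and that these sets converge to $q$ from below. Hence $q\in D$, and so $q\in A$. Each $K\in\mathcal K$ is an upper subset of $D$ meeting $\da q$, so it contains $q$. Thus $\bigcap\mathcal K\not\subseteq U$.
\end{proof}

\section{The category of strongly well-filtered dcpo's is $\Gamma$-faithful}

We first record a positive result, which limits what can be asked of a counterexample.

\begin{definition}\cite{XuZhao}
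The Scott space of a dcpo $P$ is a \emph{strong $d$-space} if, for each directed $E\subseteq P$, each $x\in P$ and each Scott open $U$ with $\ua\sup E\cap\ua x\subseteq U$, there is $e\in E$ with $\ua e\cap\ua x\subseteq U$.
\end{definition}

A space is \emph{strongly well-filtered} if $K_0\cap\bigcap\mathcal K\subseteq U$ implies $K_0\cap K\subseteq U$ for some $K\in\mathcal K$, whenever $U$ is open, $K_0$ is compact saturated and $\mathcal K$ is a filtered family of compact saturated sets. Strongly well-filtered dcpo's are strong $d$-spaces, and they include the coherent well-filtered ones; see~\cite{XYC}. An $\Omega^*$-compact dcpo is one whose Scott closed sets are compact in the lower topology. It is also a strong $d$-space, because the sets $\ua e\cap\ua x$ are closed in that topology.

Following~\cite{HZ}, call $A\in\Gamma P$ \emph{$C$-compact} if it belongs to every nonempty Scott closed $\mathcal A\subseteq\Gamma P$ with $A\subseteq\sup\mathcal A$. Principal ideals are $C$-compact~\cite{HZ}. We prove the converse for strong $d$-spaces, as Ho and Zhao did for bounded-complete dcpo's. The closed sets $H_x$ below have also been used in the study of sobriety~\cite[Section~5]{Xu}.

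\begin{theorem}\label{strongd}
If $\Sigma P$ is a strong $d$-space, then every nonempty $C$-compact member of $\Gamma P$ is a principal ideal. Hence such dcpo's, and in particular the strongly well-filtered dcpo's, form a $\Gamma$-faithful category.
\end{theorem}
\begin{proof}
Let $A$ be nonempty and $C$-compact. For $x\in P$, the set $H_x=\{y:\ua x\cap\ua y\cap A\neq\emptyset\}$ is Scott closed, by the hypothesis applied to $U=P\setminus A$. Put
\[
\mathcal A=\{F\in\Gamma P: F\subseteq H_x\text{ for all }x\in F\}.
\]
This is a lower subset of $\Gamma P$. Let $B$ be the union of a directed subfamily of $\mathcal A$. For $x\in B$ we have $B\subseteq H_x$, hence $\cl B\subseteq H_x$. By symmetry, for $y\in\cl B$ we have $B\subseteq H_y$, hence $\cl B\subseteq H_y$. So $\mathcal A$ is Scott closed. It contains $\da a$ for each $a\in A$, and therefore contains $A$. This says that $A$ is directed, so $A=\da\sup A$.

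Thus $P$ is isomorphic to the poset of nonzero $C$-compact elements of $\Gamma P$, which depends only on the lattice $\Gamma P$.
\end{proof}

\section{The category of countable well-filtered dcpo's is not $\Gamma$-faithful}

We define a dcpo $W$ such that $W_\bot$ is a frame, together with proper subsets $P_i$ of $W$. We then show in turn that $W$ is sober, that each $P_i$ is a well-filtered subspace, and that $\Gamma P_i\cong\Gamma W$. The construction depends on a nonempty index set $I$, fixed throughout. A one-element $I$ already gives a countable counterexample.

\subsection{The definition of $W$ and $P_i$}

Let $C_0=\{c_{n,m}:n,m\in\N\}$ be the chain in which
\[
c_{n,m}\leq c_{n',m'}\iff n<n',\ \text{ or }\ n=n'\text{ and }m\geq m',
\]
and let $C=C_0\cup\{\top\}$ with a new greatest element. Thus $C$ is
\[
\cdots<c_{0,2}<c_{0,1}<c_{0,0}<\cdots<c_{1,2}<c_{1,1}<c_{1,0}<\cdots\cdots<\top.
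\]
A nonempty subset of $C$ either has a greatest element or has supremum $\top$. So every element of $C_0$ is compact, and $\top=\sup_m c_{m,0}$.

Let $\Theta$ be the set of finite words over $C_0$, including the empty word $\varepsilon$. We write $\sigma c$ for the word $\sigma$ followed by the letter $c$, and we count every word as a prefix of itself. Our set of coordinates is the disjoint union
\[
\Lambda=\Theta\sqcup(I\times\Theta\times\N)\sqcup I.
\]
The coordinates in the last summand will only be used to encode graphs. For $s\colon\Lambda\to C$ put $\supp s=\{\lambda:s(\lambda)\neq\top\}$. Let $V$ be the set of all $s$ with finite support, ordered pointwise. Nonempty suprema and binary meets exist in $V$ and are pointwise. Note that $s\leq s'$ implies $\supp s'\subseteq\supp s$.

\begin{definition}
Let $W$ consist of those $s\in V$ such that
\begin{enumerate}
\item[(W1)] $s(\sigma c)\neq\top$ implies $s(\sigma)\leq c$, for all $\sigma\in\Theta$ and $c\in C_0$;
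\item[(W2)] $s(i)\in\{c_{0,0},\top\}$ for all $i\in I$.
\end{enumerate}
The constant function $\one$ with value $\top$ is the greatest element of $W$.
\end{definition}

Both conditions are preserved by nonempty suprema and by binary meets. In the chain $C$, binary meets distribute over nonempty suprema. Hence $W$ is a dcpo and $W_\bot$ is a frame. Its cardinality is $\max(|I|,\aleph_0)$.

Each $s\in W$ determines a word $t(s)$, its \emph{path}, as follows. Start at $\varepsilon$. On reaching $\sigma$, stop if $s(\sigma)=\top$, and otherwise append the letter $s(\sigma)$. The process stops because $\supp s$ is finite. A word $\sigma$ is a prefix of $t(s)$ if and only if $s(\tau)=c$ for every nonempty prefix $\tau c$ of $\sigma$.

\begin{definition}\label{Pi}
For $i\in I$, let $P_i$ be the set of all $s\in W$ for which there are $\sigma\in\Theta$ and $n,m\in\N$ such that
\[
\sigma c_{n,m}\text{ is a prefix of }t(s)\qquad\text{and}\qquad s(i,\sigma,n)\leq c_{m,0}.
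\]
We call $(\sigma,n,m)$ a \emph{witness} for $s\in P_i$.
\end{definition}

Clearly $\one\notin P_i$. As $m$ grows, the value $c_{n,m}$ decreases while the bound $c_{m,0}$ increases. This opposition will keep directed suprema inside $P_i$.

\begin{lemma}\label{meets}
Each $P_i$ is closed under binary meets.
\end{lemma}
\begin{proof}
We show that $t(s\wedge s')\in\{t(s),t(s')\}$ for all $s,s'\in W$. This suffices, because if $t(s\wedge s')=t(s)$, then a witness for $s$ is a witness for $s\wedge s'$.

The assertion is clear if $t(s)=t(s')$. Otherwise let $\sigma$ be the longest common prefix of the two paths. Then $s(\sigma)\neq s'(\sigma)$, say $c=s(\sigma)<s'(\sigma)$. By (W1) and induction, $s'$ has value $\top$ at $\sigma c$ and at all its extensions. So $s\wedge s'$ agrees with $s$ at every prefix of $t(s)$, and $t(s\wedge s')=t(s)$.
\end{proof}

\subsection{$W$ is sober}

\begin{proposition}\label{sober}
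$\Sigma W$ is sober.
\end{proposition}
\begin{proof}
\textbf{Claim 1}: $\Sigma V$ is sober.

Let $A\subseteq V$ be closed and irreducible, and suppose that $a=\sup A$ is not in $A$. Fix $b\in A$ and put $\Phi=\supp b$, so that $\supp a\subseteq\Phi$. Let $a_k$ be obtained from $a$ by putting the value $c_{k,0}$ at every coordinate in $\Phi\setminus\supp a$. The $a_k$ increase to $a$, so we can fix $k$ with $a_k\notin A$.

Let $g(s)$ agree with $a_k$ on $\Phi$ and with $s$ elsewhere. The map $g\colon V\to V$ is Scott continuous and $g(b)=a_k$, so the open set $g^{-1}(V\setminus A)$ meets $A$. For $\lambda\in\Phi$, the element $a_k(\lambda)$ of the chain $C$ is compact and lies below $a(\lambda)$. Hence $\{s:s(\lambda)\geq a_k(\lambda)\}$ is open and meets $A$. By irreducibility, some $s\in A$ belongs to all of these finitely many open sets. Then $g(s)\leq s$ and $g(s)\notin A$, which is impossible. So $A=\da a$.

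\textbf{Claim 2}: $W$ is a Scott continuous retract of $V$.

For $s\in V$, define $\rho(s)$ as follows.
\begin{itemize}
\item At $\sigma\in\Theta$, its value is $s(\sigma)$ if $s(\tau)\leq c$ for every nonempty prefix $\tau c$ of $\sigma$, and $\top$ otherwise.
\item At $i\in I$, its value is $c_{0,0}$ if $s(i)\leq c_{0,0}$, and $\top$ otherwise.
\item On $I\times\Theta\times\N$, it agrees with $s$.
\end{itemize}
Then $\supp\rho(s)\subseteq\supp s$ and $\rho(s)\in W$, and $\rho(s)=s$ for $s\in W$. Each coordinate of $\rho$ is a Scott continuous map on a Scott closed subset of $V$, extended by $\top$ on the complement. So $\rho$ is Scott continuous, as is the inclusion of $W$ in $V$.

The proposition follows from the two claims.
\end{proof}

\subsection{$P_i$ is a well-filtered subspace of $W$}

Call a set $E\subseteq W$ \emph{finitely supported} if $\bigcup_{s\in E}\supp s$ is finite.

\begin{lemma}\label{compact}
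Every compact subset $K$ of $\Sigma W$ is finitely supported.
\end{lemma}
\begin{proof}
Otherwise there are $s_j\in K$ and distinct coordinates $\lambda_j\in\supp s_j$, for $j\in\N$. As $s\leq s_j$ implies $\lambda_j\in\supp s$, each $s\in W$ lies below only finitely many $s_j$. Put $F_k=\bigcup_{j\geq k}\da s_j$. If $E\subseteq F_k$ is directed and $e\in E$, then $E\cap\ua e$ is covered by finitely many $\da s_j$ with $j\geq k$, so $\sup E\in F_k$. Thus the $F_k$ form a decreasing sequence of closed sets with empty intersection. All of them meet $K$, contradicting compactness.
\end{proof}

\begin{definition}
A set $E\subseteq W$ \emph{approximates} $r\in W$ if $E\subseteq\da r$ and $r\in\cl E$. A set $Y\subseteq W$ is \emph{tight} if it contains every element that is approximated by a finitely supported subset of $Y$.
\end{definition}

Suppose that $E$ approximates $r$. Then $r=\sup E$, since $\cl E\subseteq\da\sup E$. For each open neighbourhood $O$ of $r$, the set $E\cap O$ approximates $r$. If $E$ is a finite union of subsets, then one of them approximates $r$.

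\begin{lemma}\label{tightwf}
A tight set $Y$ is a sub-dcpo of $W$ and a well-filtered subspace of $\Sigma W$.
\end{lemma}
\begin{proof}
If $E\subseteq Y$ is directed and $e\in E$, then $E\cap\ua e$ is finitely supported and approximates $\sup E$. So $Y$ is a sub-dcpo. If a filtered family of nonempty compact subsets of $Y$ converges to $r$ from below, then each member approximates $r$, and is finitely supported by Lemma~\ref{compact}. So $r\in Y$. Now apply Lemma~\ref{wf} and Proposition~\ref{sober}.
\end{proof}

\begin{lemma}\label{tight}
Each $P_i$ is tight.
\end{lemma}
\begin{proof}
Let a finitely supported set $E\subseteq P_i$ approximate $r$, and choose a witness for each member of $E$. If $(\sigma,n,m)$ is a witness for $s$, then $(i,\sigma,n)\in\supp s$. So only finitely many pairs $(\sigma,n)$ occur. Passing to a subset that still approximates $r$, we may assume that each $s\in E$ has a witness $(\sigma,n,m_s)$ with the same $\sigma$ and $n$.

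Let $m$ be the least of the $m_s$. Since $r=\sup E$, the word $\sigma$ is a prefix of $t(r)$ and $r(\sigma)=c_{n,m}$. The set $O=\{s:s(\sigma)\geq c_{n,m}\}$ is an open neighbourhood of $r$, so $r=\sup(E\cap O)$. Each $s\in E\cap O$ has $m_s=m$, and hence $s(i,\sigma,n)\leq c_{m,0}$. Therefore $r(i,\sigma,n)\leq c_{m,0}$, and $(\sigma,n,m)$ is a witness for $r\in P_i$.
\end{proof}

\subsection{$P_i$ and $W$ have isomorphic Scott closed set lattices}

The next two lemmas verify conditions (a) and (b) of Lemma~\ref{restrict} for $P_i\subseteq W$.

\begin{lemma}\label{dense}
For all $i\in I$ and $r\in W$, we have $r\in\cl_W(P_i\cap\da r)$.
\end{lemma}
\begin{proof}
Put $F=\cl_W(P_i\cap\da r)$ and $\sigma=t(r)$, so that $r(\sigma)=\top$. Choose $n_0$ such that $r(i,\sigma,n+1)=\top$ for all $n\geq n_0$. For $n\geq n_0$ and $c,d\in C$, let $r_n[c,d]$ be obtained from $r$ by putting the value $c$ at $\sigma$ and the value $d$ at $(i,\sigma,n+1)$. This function lies below $r$. It belongs to $W$: the only instance of (W1) to check arises when $\sigma=\tau c'$, and then $r(\tau)=c'$ because $\sigma=t(r)$.

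For each $m$, the element $r_n[c_{n+1,m},c_{m,0}]$ belongs to $P_i$, with witness $(\sigma,n+1,m)$. As $c_{n,0}<c_{n+1,m}$, we get $r_n[c_{n,0},c_{m,0}]\in F$. These elements increase with $m$, so their supremum $r_n[c_{n,0},\top]$ belongs to $F$. The latter elements increase with $n$, and their supremum is $r$. So $r\in F$.
\end{proof}

\begin{lemma}\label{lift}
Let $E\subseteq W$ be directed, and let $p\in P_i$ satisfy $p\leq\sup E$. Then $p$ is the supremum of a directed subset of $P_i\cap\da E$.
\end{lemma}
\begin{proof}
The values of $p$ on its finite support are compact, so some $e_0\in E$ lies above $p$ at every coordinate in $\supp p$. For $e\in E\cap\ua e_0$, the element $p\wedge e$ agrees with $p$ on $\supp p$. The conditions expressed by a witness for $p$ involve only coordinates in $\supp p$, so $p\wedge e\in P_i$. These elements form a directed set with supremum $p\wedge\sup E=p$.
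\end{proof}

\subsection{The counterexamples}

All graphs below are simple and undirected.

\begin{theorem}\label{main1}
Let $\kappa$ be an infinite cardinal. There is a sober frame $L$ of cardinality $\kappa$ and, for each graph $G$ with vertex set $\kappa$, a sub-dcpo $L_G$ of $L$ of cardinality $\kappa$, such that:
\begin{enumerate}
\item $L_G$ contains the least element of $L$ and is closed under binary meets, so it is a meet-continuous semilattice;
\item $L_G$ is well-filtered and not sober;
\item $\Gamma L_G\cong\Gamma L$;
\item $L_G\cong L_H$ if and only if $G\cong H$.
\end{enumerate}
In particular, $2^\kappa$ pairwise non-isomorphic well-filtered dcpo's of cardinality $\kappa$ have the same Scott closed set lattice as $L$.
\end{theorem}
\begin{proof}
Construct $W$ with $I=\kappa$. For $\alpha\in I$, let $v_\alpha$ be the unique element of $W$ with support $\{\alpha\}$. Put
\[
D_G=P_0\cup\bigcup\{\da(v_\alpha\wedge v_\beta):\{\alpha,\beta\}\text{ is an edge of }G\}.
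\]
Let $L=W_\bot$ and $L_G=(D_G)_\bot$. Then $L$ is a frame of cardinality $\kappa$, sober by Proposition~\ref{sober}. Membership in $P_0$ does not depend on the coordinates in $I$, so $|L_G|=\kappa$. As $D_G$ is the union of $P_0$ and a lower set, it is closed under binary meets by Lemma~\ref{meets}.

\textbf{Claim 1}: $D_G$ is tight.

A finitely supported set $E\subseteq D_G$ meets $\da(v_\alpha\wedge v_\beta)$ for only finitely many edges. If $E$ approximates $r$, then so does $E\cap P_0$ or one of the sets $E\cap\da(v_\alpha\wedge v_\beta)$. In the first case $r\in P_0$ by Lemma~\ref{tight}, and in the second $r\leq v_\alpha\wedge v_\beta$.

By Lemma~\ref{tightwf}, $D_G$ is a sub-dcpo of $W$ and a well-filtered subspace of $\Sigma W$. This gives (1).

\textbf{Claim 2}: Restriction is an isomorphism $\Gamma W\to\Gamma D_G$.

We apply Lemma~\ref{restrict}. Condition (a) follows from Lemma~\ref{dense}. Condition (b) follows from Lemma~\ref{lift} when $p\in P_0$. For any other $p\in D_G$ we have $\da p\subseteq D_G$, and we use the directed set $\{p\wedge e:e\in E\}$.

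This proves (3). It also shows that the Scott topology of $D_G$ is its subspace topology, so $D_G$ is a well-filtered dcpo. It is irreducible, being dense in $W=\da\one$. By density, a greatest element of $D_G$ would have to be $\one$, which is not in $D_G$. Hence $D_G$ is not sober, and (2) follows.

\textbf{Claim 3}: $D_G\cong D_H$ if and only if $G\cong H$.

An isomorphism $G\to H$ permutes the coordinates in the summand $I$ of $\Lambda$. Leaving the other coordinates fixed, we get an automorphism of $W$ that carries $D_G$ onto $D_H$.

Conversely, let $f\colon D_G\to D_H$ be an isomorphism. By Claim 2 it induces an automorphism of $\Gamma W$, which sends $\da p$ to $\da f(p)$ for $p\in D_G$. This automorphism permutes the irreducible closed sets, which are the principal ideals. So $f$ extends to an automorphism $\varphi$ of $W$.

The maximal elements of $W\setminus\{\one\}$ are exactly the $v_\alpha$. Indeed, if $\supp s$ contains a triple or a word, we can raise the value of $s$ within $C_0$, at that triple or at a longest word in $\supp s$, and stay in $W$. For $\supp s\subseteq I$ the assertion follows from (W2). So $\varphi$ permutes the $v_\alpha$. For $\alpha\neq\beta$, the element $v_\alpha\wedge v_\beta$ has empty path, so it lies in $D_G$ exactly when $\{\alpha,\beta\}$ is an edge of $G$, and likewise for $H$. Hence the permutation is an isomorphism $G\to H$.

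This proves (4). The last assertion holds because there are $2^\kappa$ isomorphism types of graphs on $\kappa$.
\end{proof}

\begin{corollary}
The category of countable well-filtered meet-continuous semilattices is not $\Gamma$-faithful. There is even a countable sober frame that is not determined by its Scott closed set lattice within this category. \hfill$\Box$
\end{corollary}

\begin{remark}
Theorem~\ref{main1} is sharp in several respects. Finite dcpo's are sober, so $\kappa$ must be infinite. There are only $2^\kappa$ partial orders on a set of cardinality $\kappa$. Finally, complete lattices are strong $d$-spaces. So by Theorem~\ref{strongd}, no dcpo $P\not\cong L$ with $\Gamma P\cong\Gamma L$ is strongly well-filtered, or coherent and well-filtered, or a complete lattice. In particular we cannot ask for binary joins in (1).
\end{remark}

\begin{remark}\label{twosteps}
The proof of Lemma~\ref{dense} takes directed suprema twice, and a countable example cannot do with less. Let $D$ be a well-filtered subspace of a countable sober dcpo $Q$, and let $q\in Q$ be the supremum of a directed subset of $\da(D\cap\da q)$. Then there are $e_n\leq p_n\leq q$ with $p_n\in D$ and with $e_n$ increasing to $q$. An open set containing some $p_n$ contains $q$, and therefore almost all $p_n$. So the tails of $(p_n)$ are compact and converge to $q$ from below, and $q\in D$ by Lemma~\ref{wf}. The points missing from $\mathcal H$ and $\mathcal Z$ are reached by one directed supremum of this kind, as are the missing points under the bridge density condition of~\cite{CH}.
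\end{remark}

\section{$\Gamma P$ determines only the regular open algebra of $\Max P$}

We now use many of the sets $P_i$ at once in order to prescribe the maximal points. Let $R$ be a nonempty algebraic dcpo, and construct $W$ and the sets $P_x$, $x\in R$, with the index set $I=R$. The space $\Sigma(W\times R)=\Sigma W\times\Sigma R$ is sober. We denote its projections by $\pi_1$ and $\pi_2$.

\begin{proposition}\label{model}
Let $X$ be a sub-dcpo of $R$ such that every compact element of $R$ lies below an element of $X$. Give $X$ the subspace topology from $\Sigma R$, and put
\[
D=(W\times X)\cup\bigcup_{x\in X}(P_x\times\da x)\subseteq W\times R.
\]
\begin{enumerate}
\item $D$ is a sub-dcpo of $W\times R$, and $\Gamma D\cong\Gamma(W\times R)$.
\item The map $x\mapsto(\one,x)$ is a topological embedding of $X$ onto a cofinal upper subset of $\Sigma D$. If $X$ is $T_1$, its image is $\Max D$.
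\item $D$ is well-filtered if and only if $X$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
The support of each member of $P_x$ contains a triple with first entry $x$. Therefore
\begin{equation}\label{finite}
\text{a finitely supported subset of $W$ meets $P_x$ for only finitely many $x$.}
\end{equation}

(1) Let $E\subseteq D$ be directed and $e\in E$. The set $\pi_1(E\cap\ua e)$ is finitely supported. By~\eqref{finite}, $E\cap\ua e$ is covered by $W\times X$ and finitely many sets $P_x\times\da x$, so one of these contains a cofinal subset of $E$. Each of them is a sub-dcpo, by Lemmas~\ref{tightwf} and~\ref{tight}. So $\sup E\in D$. It remains to check the conditions of Lemma~\ref{restrict}.

For (a), let $(r,a)\in W\times R$, and let $F$ be the closure of $D\cap\da(r,a)$. Given a compact element $k\leq a$, choose $x\in X$ above $k$. Then $(P_x\cap\da r)\times\{k\}\subseteq F$, so $(r,k)\in F$ by Lemma~\ref{dense}. Taking the supremum over $k$ gives $(r,a)\in F$.

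For (b), let $E\subseteq W\times R$ be directed and let $(p,b)\in D$ lie below $\sup E$. Put $A=\cl_D(D\cap\da E)$.

Case 1: $p\in P_x$ and $b\leq x$ for some $x\in X$. By Lemma~\ref{lift}, $p=\sup E'$ for a directed set $E'\subseteq P_x\cap\da\pi_1(E)$. The pairs $(p',k)$ with $p'\in E'$ and with $k\leq b$ compact form a directed subset of $D\cap\da E$. Its supremum is $(p,b)$, so $(p,b)\in A$.

Case 2: $b\in X$. Since $W\times\{b\}\subseteq D$, the set $\{s\in W:(s,b)\in A\}$ is Scott closed in $W$. It contains $P_b\cap\da p$ by Case 1, so it contains $p$ by Lemma~\ref{dense}.

This proves (1), and shows that $\Sigma D$ is a subspace of $\Sigma W\times\Sigma R$.

(2) It follows that $x\mapsto(\one,x)$ is an embedding. As $\one$ lies in no $P_x$, its image is $D\cap(\{\one\}\times R)$, an upper subset of $D$. Every element of $D$ lies below an element of this image. If $X$ is $T_1$, the image is an antichain and hence equals $\Max D$.

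(3) We use Lemma~\ref{wf} throughout. Suppose that $D$ is well-filtered, and that a filtered family of nonempty compact subsets of $X$ converges to $a\in R$ from below. Its image under $x\mapsto(\one,x)$ converges to $(\one,a)$ from below. So $(\one,a)\in D$, that is, $a\in X$.

Conversely, suppose that $X$ is well-filtered. Let a filtered family $\mathcal L$ of nonempty compact subsets of $D$ converge to $(r,a)$ from below, and fix $K_0\in\mathcal L$. By Lemma~\ref{compact}, $\pi_1(K_0)$ is finitely supported. By~\eqref{finite}, only finitely many of the sets
\[
E_x=K_0\cap(P_x\times\da x),\qquad x\in X,
\]
are nonempty.

Case 1: $(r,a)\in\cl E_x$ for some $x$. Then $a\leq x$, and the finitely supported set $\pi_1(E_x)\subseteq P_x$ approximates $r$. By Lemma~\ref{tight}, $r\in P_x$. So $(r,a)\in D$.

Case 2: there is no such $x$. Then the complement of $\bigcup_x\cl E_x$ is an open neighbourhood of $(r,a)$. It contains some $K_1\in\mathcal L$ with $K_1\subseteq K_0$, and so $K_1\subseteq W\times X$. The sets $\pi_2(K)$, for $K\in\mathcal L$ with $K\subseteq K_1$, are compact subsets of $X$ and converge to $a$ from below. Hence $a\in X$, and $(r,a)\in W\times X\subseteq D$.
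\end{proof}

\begin{theorem}\label{main2}
Let $(X_j)_{j\in J}$ be a family of nonempty $T_1$ spaces, indexed by a nonempty set. The following are equivalent:
\begin{enumerate}
\item the Boolean algebras $\RO(X_j)$ are pairwise isomorphic;
\item the spaces $X_j$ have dcpo models with pairwise isomorphic Scott closed set lattices;
\item there are a sober bounded-complete dcpo $Q$ and meet-continuous dcpo models $M_j$ of $X_j$ such that, for each $j$, we have $\Gamma M_j\cong\Gamma Q$, and $M_j$ is well-filtered if and only if $X_j$ is.
\end{enumerate}
In particular, two nonempty well-filtered $T_1$ spaces have well-filtered dcpo models with isomorphic Scott closed set lattices if and only if their regular open algebras are isomorphic.
\end{theorem}
\begin{proof}
Clearly (3) implies (2). For a dcpo $P$, the algebra $\RO(\Sigma P)$ consists of the elements of the frame of Scott open sets that equal their double pseudocomplements, so it is determined by $\Gamma P$. Every element of $P$ lies below a maximal one, so $\Max P$ is dense in $\Sigma P$. A space and a dense subspace have isomorphic regular open algebras. Thus (2) implies (1).

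Assume (1), and choose isomorphisms $h_j$ from the algebras $\RO(X_j)$ onto one Boolean algebra. Let $S$ be the set of all families $u=(u_j)_{j\in J}$ such that $u_j$ is open in $X_j$ and $h_j(\intr\cl\,u_j)$ does not depend on $j$. Order $S$ by componentwise inclusion. It has the following properties.
\begin{itemize}
\item $S$ has a greatest element and a least element $0=(\emptyset)_j$. It is closed under componentwise binary intersections, because $\intr\cl$ preserves binary intersections of open sets.
\item If $u\neq0$, then every $u_j$ is nonempty.
\item Each open set $U\subseteq X_j$ is the $j$-th component of some $u\in S$: for $k\neq j$, take $u_k=h_k^{-1}h_j(\intr\cl\,U)$.
\end{itemize}
Let $R$ be the set of nonempty filters of $S$ that do not contain $0$, ordered by inclusion. It is closed under directed unions and nonempty intersections. So it is a bounded-complete algebraic dcpo, whose compact elements are the principal filters $\ua u$ with $u\neq0$.

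Define $\eta_j\colon X_j\to R$ by $\eta_j(x)=\{u\in S:x\in u_j\}$. The inverse image under $\eta_j$ of the basic open set $\{a\in R:u\in a\}$ is $u_j$. By the third property, $\eta_j$ is a topological embedding. Its image is an antichain, since $X_j$ is $T_1$, and hence is a sub-dcpo. By the second property, every compact element of $R$ lies below an element of this image.

Let $D_j\subseteq W\times R$ be the dcpo that Proposition~\ref{model} associates with $\eta_j(X_j)$. The dcpo $W\times R$ is the same for all $j$. Put $Q=(W\times R)_\bot$ and $M_j=(D_j)_\bot$. Then $Q$ is sober and bounded-complete, $M_j$ is a dcpo model of $X_j$ with $\Gamma M_j\cong\Gamma Q$, and $M_j$ is well-filtered exactly when $X_j$ is. Binary meets distribute over directed suprema in $W$ and in $R$, so $Q$ is meet-continuous. Hence $\Gamma M_j$ is a frame, and $M_j$ is meet-continuous.
\end{proof}

An uncountable set with the cocountable topology is a $T_1$ space whose compact sets are finite, so it is well-filtered. Its regular open algebra has two elements. Applying Theorem~\ref{main2} to this space and a single point gives another proof of the main theorem of~\cite{MHJL}. The failure of $\Gamma$-faithfulness also occurs when the maximal point spaces are metrizable.

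\begin{corollary}
There is one sober bounded-complete dcpo $Q$ such that every nonempty separable metrizable space without isolated points has a well-filtered meet-continuous dcpo model $M$ with $\Gamma M\cong\Gamma Q$.
\end{corollary}
\begin{proof}
Up to homeomorphism, these spaces form a set. They are Hausdorff, hence well-filtered. The regular open algebra of each is complete and atomless and has a countable dense subalgebra, so it is the completion of the countable atomless Boolean algebra. Apply Theorem~\ref{main2}.
\end{proof}

\end{document}
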